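\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Bidouble covers and Miyaoka's bound for the number of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miyaoka proved that a minimal surface of general type contains at most
$\frac89(9\chi-K^2)$ disjoint $(-2)$-curves. We show that this bound is optimal,
up to an additive constant, for all invariants with $K^2\geq 5\chi$, and that it
is exact for every rational slope in this range. On the Noether line it is not even
asymptotically optimal. We conclude with the equations of an extremal surface
with $80$ nodes.
\end{abstract}

\maketitle

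\section*{Introduction}

For integers $\chi$ and $K^2$ which occur as $\chi(\OO_S)$ and $K_S^2$ of a minimal
complex surface $S$ of general type, let $\mu(\chi,K^2)$ be the largest number of
disjoint $(-2)$-curves on a surface with these invariants. Such curves can be
contracted to nodes, that is, to ordinary double points. In \cite{Mi}, Miyaoka proved that
\begin{equation}\label{miyaoka}
\mu(\chi,K^2)\,\leq\,\tfrac29(3c_2-K^2)\,=\,\tfrac89(9\chi-K^2)~.
\end{equation}
For a surface of degree $d$ in $\PP^3$ this gives the bound $\frac49d(d-1)^2$ on
the number of nodes. Chmutov's surfaces \cite{Chm} have about $\frac5{12}d^3$ nodes;
see the introduction of \cite{C+} for the problem of closing this gap.

If equality holds in \eqref{miyaoka}, the nodal surface is a quotient of the complex ball.
An example is Hirzebruch's Kummer cover of exponent two of the plane, branched along the
dual Hesse arrangement \cite{Hi}, which has $\chi=112$, $K^2=576$ and $384$ nodes.
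Keum \cite{Ke} studied surfaces with small invariants and many nodes. The work closest to
ours is that of L\"u and Xu \cite{LX}, who allow arbitrary rational double points. By
base change of semistable fibrations they obtain all rational orbifold Chern slopes in
$(1,3]$, and a surface with singularities of types $A_8$ and $A_2$ which attains equality
in the general form of Miyaoka's inequality. These examples do not tell how good
\eqref{miyaoka} is when $\chi$ and $K^2$ are prescribed.

We determine $\mu(\chi,K^2)$, up to a bounded error, from the line $K^2=5\chi$ all the
way to the Bogomolov--Miyaoka--Yau line $K^2=9\chi$. For all integers with $\chi\geq800$
and $5\chi\leq K^2\leq 9\chi-450$ we construct a surface with these invariants, with
ample canonical class, whose singularities are more than
$$
\tfrac89(9\chi-K^2)-64
$$
nodes (Theorem \ref{main}). For large $d$ this covers the invariants of surfaces of
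degree $d$ in $\PP^3$. Hence no argument which uses only the Chern numbers can improve
$\frac49d(d-1)^2$ by more than a constant. Our surfaces are irregular, so they do not
decide the question for surfaces which actually lie in $\PP^3$.

The starting point is the del Pezzo surface $y=xz$ in $(\PP^1)^3$, with its six lines and
the twelve conics $x^4=1$, $y^4=1$, $z^4=1$. With branching order two along these curves
it is a ball quotient orbifold. It comes from a Ceva arrangement, cf.\ \cite{BHH}, and it
covers the orbifold of Deligne and Mostow \cite{DM} with weights $(2,2,2,5,5)/8$. We do
not need this uniformization, but it explains the choice of the curves. We pull back the
conic bundle $x$ to a curve and take a $(\ZZ/2\ZZ)^2$-covering, or bidouble cover
\cite{Ca}. Base change of a fibred ball quotient goes back to Sommese \cite{So}, and
filling in Chern numbers by local modifications to Persson \cite{Pe} and Chen \cite{Ch}.
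The point here is that the covering can be changed at each reducible fibre in a way which
alters the number of nodes but preserves equality in \eqref{miyaoka}. A bounded number of
further fibres then adjusts $\chi$ and $K^2$ to the required values.

The surfaces are constructed in Section \ref{construction}. In Section \ref{invariants}
we compute their invariants and prove the main theorem. Some lower bound on $K^2/\chi$ is
necessary, as we show in Section \ref{noether}; we do not know the best one. The last
section contains an explicit example.

\section{Construction of a family of nodal surfaces}\label{construction}

Let $E$ be the elliptic curve with affine equation $p^2=y^4-1$. The double cover
$y:E\to\PP^1$ is branched over the fourth roots of unity; the letters $\zeta,\zeta'$
always denote such roots. Let $0_\pm\in E$ be the points where $y=0$ and $p=\pm\sqrt{-1}$,
and let $\infty_\pm$ be the points where $y=\infty$ and $p/y^2=\pm1$.

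Let $B$ be a smooth connected projective curve and let $\varphi:B\to E$ be a map of degree
$n$ which is unramified outside $0_\pm,\infty_\pm$ and has ramification indices at most
two. We put
$$
x\,:=\,y\circ\varphi,\qquad q\,:=\,p\circ\varphi,\qquad\text{so}\quad q^2=x^4-1~.
$$
A zero or pole of $x$ will be called a \emph{simple} or a \emph{double point} of $B$,
according to its order. If there are $j$ simple and $r$ double points, then
\begin{equation}\label{hurwitz}
j+2r\,=\,4n,\qquad 2g(B)-2\,=\,r~.
\end{equation}
There are $4n$ points where $x^4=1$, and at these $q$ is a local coordinate. All the
remaining points of $B$ will be called \emph{ordinary}.

We treat two cases at the same time. For $m=1$ let $C=\PP^1$, with coordinate $y$, and for
$m=2$ let $C=E$. Thus $y:C\to\PP^1$ has degree $m$. Let $V\subset(\PP^1)^3$ be the smooth
surface of tridegree $(1,1,1)$ defined by $y=xz$, and consider its pull-back
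$$
R\,:=\,\{(t,c,z)\in B\times C\times\PP^1:\;(x(t),y(c),z)\in V\}~.
$$
The map $R\to V$ is finite of degree $2mn$. The projection $R\to B\times C$ is an
isomorphism except over the points where $x=y=0$ or $x=y=\infty$. Over each of these the
fibre is a $\PP^1$, with coordinate $z$, which we call a \emph{line}. So the fibre $F_t$ of
$R\to B$ consists of a copy $C_t$ of $C$ and, if $t$ is a simple or a double point, of $m$
disjoint lines, each meeting $C_t$ once.

Over a simple point, $R\to B\times C$ is the blow up of $m$ points. Over a double point,
$R$ has a node at each point where a line meets $C_t$. Indeed, if $x=\tau^2$ for a local
coordinate $\tau$ on $B$, the local equation of $R$ is
\begin{equation}\label{nodeR}
\tau^2\,=\,y\cdot z^{-1}~,
\end{equation}
and at a pole of $x$ one replaces $x,y,z$ by their inverses. Elsewhere $R$ is smooth.

The fibration $R\to B$ has the following sections. For each of the $2m$ zeros and poles
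$c$ of $y$ on $C$, let $S_c$ be the strict transform of $B\times\{c\}$; on it $z=0$ or
$z=\infty$. For $m=1$ we also have
$$
Y_\zeta:\;y=\zeta,\qquad Z_\zeta:\;z=\zeta~,
$$
and for $m=2$ the curve $z=\zeta$ splits into two sections
$$
Z_\zeta^\pm:\;(y,p)=(\zeta x,\pm q)~.
$$
These sections meet each other only over the points where $x^4=1$. If $x(t)=\zeta$, then
for $m=1$ the curves $Y_{\zeta\zeta'}$ and $Z_{\zeta'}$ are simply tangent at a point of
$F_t$, and for $m=2$ the curves $Z^+_{\zeta'}$ and $Z^-_{\zeta'}$ cross transversally at
a point of $F_t$. This gives four points of $F_t$ in either case.

The line over $(t,c)$ is met by $S_c$ and by four of the $Z$'s, one at each of its points
$z=\zeta$. All the other sections miss this line. For $m=2$ the signs are as follows. If
$x(t)=0$, the four sections all have the sign $+$ when $c=\varphi(t)$, and all have the
sign $-$ otherwise. If $x(t)=\infty$, there are two of each sign, because
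$p/y^2=\pm\zeta^2q/x^2$ on $Z^\pm_\zeta$.

Now we define two rational functions $f,g$ on $R$ by
$$
\begin{array}{lll}
f=y(y^4-1),\quad& g=y(y^4-x^4)\quad&\text{if }m=1,\\[2pt]
f=f_0\cdot(p-q),& g=g_0\cdot(p+q)&\text{if }m=2.
\end{array}
$$
Here $f_0\in\CC(C)$ has odd order exactly at $0_+$ and $\infty_+$, and $g_0\in\CC(C)$ has
odd order exactly at $0_-$ and $\infty_-$. Such functions exist since a divisor class of
even degree on a curve is divisible by two.

Let $G=(\ZZ/2\ZZ)^2$, with nonzero elements $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(1,1)$. We say
that a map $h:B\to G$ with finite support is \emph{admissible} if
\begin{itemize}
\item[(a)] $h\neq0$ at the simple points,
\item[(b)] $h=0$ at the double points and at the points where $x^4=1$,
\item[(c)] $\sum_{t\in B}h(t)=0$.
\end{itemize}
Fix such a map. By (c), there are $a,b\in\CC(B)^*$ with
$(\mathrm{ord}_ta,\mathrm{ord}_tb)\equiv h(t)$ mod $2$ for all $t\in B$. Our surface is
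the normalization
$$
\rho:\,X\,\longrightarrow\,R\qquad\text{of $R$ in the field}\quad
\CC(R)\big(\sqrt{af},\sqrt{bg}\,\big)~.
$$

The \emph{label} of an irreducible curve $\Gamma\subset R$ is the class of
$(\mathrm{ord}_\Gamma(af),\mathrm{ord}_\Gamma(bg))$ in $G$. The branch curve $D$ of $\rho$
is the sum of the curves with nonzero label. Its horizontal components are:
$$
\begin{array}{c|ccc}
 &e_1&e_2&e_3\\ \hline
m=1&Y_\zeta&Z_\zeta&S_0,\ S_\infty\\
m=2&\ Z^+_\zeta,\ S_{0_+},\ S_{\infty_+}\ &\ Z^-_\zeta,\ S_{0_-},\ S_{\infty_-}\ &\text{none}
\end{array}
$$
In particular $\rho$ has degree four. As $f$ and $g$ have even order along $C_t$, this
curve has label $h(t)$. Along a line over a simple point, $y$ has order $\pm1$, the
functions $y^4-1$ and $y^4-x^4$ have order $0$ or $\pm4$, and $p\pm q$ have order $0$, $4$
or $-2$. Therefore
\begin{equation}\label{label}
\text{the line over $(t,c)$, for $t$ simple, has label }\ h(t)+\mathrm{label}(S_c)~.
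\end{equation}
Over a double point the orders of $f$ and $g$ are doubled and $h=0$, so the lines have
label $0$. We denote by $k$ the number of ordinary points with $h\neq0$, by $\Lambda$ the
sum of the lines with label $0$ over the simple points, and by $l$ the number of these
lines. By \eqref{label}, a fibre contains at most one component of $\Lambda$, so $l\leq4n$.

Next we describe $X$ locally over a point $P\in R$. If $R$ is smooth at $P$, then $af$ and
$bg$ are, up to squares of meromorphic germs, products of local equations of the branches
of $D$. Thus there are the following possibilities.
\begin{enumerate}
\item[(i)] $P$ is a smooth point of $R$ which is not on $D$, or a smooth point of $D$.
Then there are four, respectively two, smooth points of $X$ over $P$.
\item[(ii)] Two components of $D$, with local equations $\alpha$ and $\beta$, cross
transversally at $P$. If their labels differ, the cover is $u^2=\alpha$, $v^2=\beta$, and
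there is one smooth point over $P$. If their labels agree, the cover consists of two
copies of $u^2=\alpha\beta$, and there are two nodes over $P$.
\item[(iii)] $m=1$ and $P$ is one of the $16n$ points of tangency. The cover is
$u^2=\alpha$, $v^2=\alpha-\tau^2$ for local coordinates $\alpha,\tau$. So there is one
node, $u^2-v^2=\tau^2$, over $P$.
\item[(iv)] $P$ is a node of $R$. Then there are two smooth points over $P$. In fact, near
$P$ each of $a$, $b$, $y^4-1$, $y^4-x^4$, $p\pm q$ is a unit times an even power of $y$ or
of $\tau$. Hence $(af,bg)$ equals $(y^{\epsilon_1},y^{\epsilon_2})$ up to squares, where
$(\epsilon_1,\epsilon_2)\neq0$ is the label of the section $S_c$ which meets the line
through $P$. Adjoining $\sqrt y$ to \eqref{nodeR} and normalizing gives the double cover
of the node by a smooth germ, and we get two copies of it.
\end{enumerate}
So the only singularities of $X$ are nodes, and $2K_X=\rho^*M$ with $M:=2K_R+D$.

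To compute $M$ up to numerical equivalence, let $F$ be the class of a fibre and let
$A_x,A_y,A_z$ be the pull-backs of a point of $\PP^1$ along $x,y,z$. Then $A_x\equiv2nF$,
and $A:=A_x+A_y+A_z$ is the pull-back of $-K_V$, hence it is ample. The adjunction formula
in $B\times C\times\PP^1$ and \eqref{hurwitz} give
$$
K_R\,\equiv\, rF+K_C-2A_z+A~,
$$
where $K_C\equiv-2A_y$ if $m=1$ and $K_C\equiv0$ if $m=2$. The six lines of $V$, which form
the complement of the torus, add up to an anticanonical divisor. Pulling it back, we find
$$
A\,\equiv\,\sum_cS_c\,+\sum_{t\text{ simple}}F_t\,+\,2\sum_{t\text{ double}}F_t~.
$$
The $Z$'s add up to $4A_z$, and for $m=1$ the $Y$'s add up to $4A_y$. In both cases we get
$$
D\,\equiv\,-2K_C+4A_z+(A-2rF)+kF-\Lambda,\qquad\text{hence}\quad
M\,\equiv\,3A+kF-\Lambda~.
$$
We have $A^2=12mn$, $A\cdot F=2m$, $A\cdot\Lambda=l$ and $\Lambda^2=-l$, so
$$
M^2\,=\,108mn+12mk-7l\,>\,0~.
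$$
For a component $\Gamma$ of a fibre we have $\Lambda\cdot\Gamma\leq1$, thus
$M\cdot\Gamma\geq2$. For an irreducible horizontal curve $\Gamma$ we have
$\Lambda\cdot\Gamma\leq l\,F\cdot\Gamma$, thus
$M\cdot\Gamma\geq(6n-l)F\cdot\Gamma>0$. By Nakai's criterion $M$ is ample. Since
$K_X^2=M^2$, we have proved:

\begin{thm}\label{family}
For $m=1,2$, for every $\varphi:B\to E$ as above and every admissible $h$, the surface $X$
has only nodes as singularities, its canonical class is ample, and
$$
K_X^2\,=\,108mn+12mk-7l~.
$$
\end{thm}

\section{Invariants of the coverings}\label{invariants}

Let $\nu$ be the number of nodes of $X$. The minimal resolution $\tilde X$ of $X$ is a
minimal surface of general type with $\nu$ disjoint $(-2)$-curves. It has the same $K^2$
and $\chi$ as $X$, and $c_2(\tilde X)=e(X)+\nu$, where $e$ is the topological Euler
characteristic. We first show that the distance of $\nu$ from Miyaoka's bound depends only
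on $m$, $k$ and $l$.

\begin{prop}\label{defect}
We have
$$
\nu\,=\,\tfrac89\big(9\chi(\OO_X)-K_X^2\big)-\tfrac29(6mk+l),\qquad
\chi(\OO_X)\,=\,12mn+\tfrac32mk-\tfrac34l+\tfrac18\nu~.
$$
\end{prop}

\begin{proof}
For $P\in R$ let $w(P)$ be the number of points of $X$ over $P$, where a node counts as
$\frac12$. The integral of $w$ with respect to the Euler characteristic is
$e(X)-\frac12\nu=c_2(\tilde X)-\frac32\nu$. By (i)--(iv), $w$ equals $4$ at the smooth
points of $R\setminus D$, it equals $2$ at the smooth points of $D$ and at the nodes of
$R$, it equals $1$ at all transversal crossings of $D$, and $\frac12$ at the tangencies.

We integrate $w$ over each fibre $F_t$. If $t$ is ordinary and $h(t)=0$, the fibre is a
$\PP^1$ with $10$ branch points or an elliptic curve with $12$ branch points, and the
integral is $-12m$. If $t$ is ordinary and $h(t)\neq0$, then $w$ is halved and we get
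$-6m$. If $x(t)^4=1$, we get $-10m$, namely
$$
4(2-6)+2\cdot2+4\cdot\tfrac12=-10\quad(m=1),\qquad
4(0-8)+4\cdot2+4\cdot1=-20\quad(m=2)~.
$$
If $t$ is a double point, each line minus its node contributes $4(2-6)+5\cdot2=-6$. The
curve $C_t$ minus the nodes contributes $-6$ for $m=1$ and $4(0-4)+2\cdot2=-12$ for $m=2$.
Each node contributes $2$, so the integral is again $-10m$. If $t$ is a simple point and
$F_t\subset D$, we have the same configuration with $w$ halved, which gives $-5m$. If
instead $F_t$ contains a component of $\Lambda$, the contribution of this line changes from
$-3$ to $-6$ and that of its intersection with $C_t$ from $1$ to $2$, which gives $-5m-2$.

As $e(B)=-r$, adding up and using \eqref{hurwitz} we obtain
\begin{align*}
c_2(\tilde X)-\tfrac32\nu\,&=\,12mr+6mk+2m\cdot4n+2mr+7mj-2l\\
&=\,36mn+6mk-2l~.
\end{align*}
With Theorem \ref{family} this gives $3c_2(\tilde X)-K_X^2-\frac92\nu=6mk+l$. Both formulas
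now follow from Noether's formula $12\chi(\OO_X)=K_X^2+c_2(\tilde X)$.
\end{proof}

The number of nodes itself does depend on the labels.

\begin{prop}\label{nodes}
The number of nodes of $X$ over a point $t\in B$ with $h(t)\neq0$ is:
$$
\begin{array}{ll|ccc}
 & &h(t)=e_1&h(t)=e_2&h(t)=e_3\\ \hline
m=1&t\text{ ordinary}&8&8&4\\
 &t\text{ simple}&16&0&2^*\\ \hline
m=2&t\text{ ordinary}&12&12&0\\
 &t\text{ simple, }\varphi(t)=0_+&2^*&2^*&0\\
 &t\text{ simple, }\varphi(t)=0_-&2^*&2^*&16\\
 &t\text{ simple, }\varphi(t)=\infty_\pm&2^*&2^*&8
\end{array}
$$
A star marks the fibres which contain a component of $\Lambda$. For $m=1$ there are $16n$
further nodes, and for $m=2$ there are none.
\end{prop}

\begin{proof}
Apart from the $16n$ nodes in (iii), there are two nodes for each crossing of two
components of $D$ with the same label. For $t$ ordinary we just count the sections with
label $h(t)$.

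Let $t$ be simple and $m=1$. The curve $C_t$ meets the four $Y$'s and one of
$S_0,S_\infty$. The line has label $h(t)+e_3$ and meets the four $Z$'s and the other one of
$S_0,S_\infty$. This gives $8$, $0$, $1$ crossings with equal labels for $h(t)=e_1,e_2,e_3$
respectively.

Let $t$ be simple and $m=2$. The curve $C_t$ meets two of the $S_c$, with labels $e_1$ and
$e_2$. If $h(t)=e_1$ or $e_2$, the two lines have labels $0$ and $e_3$, and there is one
crossing with equal labels. If $h(t)=e_3$, the line over $c=0_+$ or $\infty_+$ has the
label $e_2$ of the $Z^-_\zeta$, and the line over $c=0_-$ or $\infty_-$ has the label $e_1$
of the $Z^+_\zeta$. By the description of the signs in Section \ref{construction}, each
line carries $0$, $4$, $2$ crossings with equal labels for $\varphi(t)=0_+,0_-,\infty_\pm$
respectively.
\end{proof}

It remains to reach given invariants while keeping $k$ and $l$ bounded. Notice that
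condition (c) says that the three sets $h^{-1}(e_i)$ have cardinalities of the same parity.
Their union has $j+k$ elements and $j$ is even. So (c) holds if and only if two of these
cardinalities are congruent to $k$ mod $2$.

\begin{thm}\label{main}
Let $\chi$ and $K^2$ be integers with
$$
\chi\geq800,\qquad \tfrac{54}{11}\chi+60\,\leq\,K^2\,\leq\,9\chi-450~.
$$
Then there is a surface $X$ with ample canonical class, with $\chi(\OO_X)=\chi$ and
$K_X^2=K^2$, whose singular locus consists of
$$
\nu\,>\,\tfrac89(9\chi-K^2)-64
$$
nodes. If $54\chi-7K^2\geq800$, one can replace $64$ by $19$.
\end{thm}

\begin{proof}
We write $k_i$ for the number of ordinary points with $h=e_i$, so $k=k_1+k_2+k_3$. Once $k$
and $l$ are chosen, $\epsilon\in\{0,1\}$ denotes the residue of $k+l$ mod $2$.

Suppose first that $54\chi-7K^2\geq800$. We take $m=1$ and write
$$
K^2\,=\,108n+12k-7l,\qquad 0\leq l\leq11,\quad 4\leq k\leq12~,
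$$
by choosing first $l$ mod $12$ and then $k$ mod $9$. Clearly $4n>l$. Let $\varphi$ be an
isogeny of degree $n$, so there are $4n$ simple points. For $0\leq s\leq4n-l$, we put
$h=e_1$ at $s$ of them, $h=e_3$ at $l$ of them and $h=e_2$ at the others. We take
$k_3\in\{\epsilon,\epsilon+2\}$ and $k_1\in\{0,1\}$ with $s+k_1\equiv k$ mod $2$, and we put
$k_2=k-k_1-k_3\geq0$. Then $h$ is admissible, $\Lambda$ has $l$ components and $K_X^2=K^2$.
Propositions \ref{nodes} and \ref{defect} give
\begin{equation}\label{chi1}
\nu=16n+16s+2l+8k-4k_3,\qquad \chi(\OO_X)=14n+2s+\tfrac12(5k-l-k_3)~.
\end{equation}
As $s$ and $k_3$ vary, $\chi(\OO_X)$ takes every integer value between
$$
\chi_-=14n-1+\tfrac12(5k-l-\epsilon)\qquad\text{and}\qquad
\chi_+=22n+\tfrac12(5k-5l-\epsilon)~.
$$
The given $\chi$ lies in this interval, because
\begin{align*}
54\chi_--7K^2\,&=\,51k+22l-27\epsilon-54\,\leq\,800\,\leq\,54\chi-7K^2,\\
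11K^2-54\chi_+\,&=\,58l-3k+27\epsilon\,\leq\,653\,<\,11K^2-54\chi~.
\end{align*}
By Proposition \ref{defect}, the difference between Miyaoka's bound and $\nu$ is
$\frac29(6k+l)\leq\frac29\cdot83<19$.

Now suppose that $54\chi-7K^2<800$, so $K^2>6000$. We take $m=2$ and write
$$
K^2\,=\,216n+24k-7l,\qquad 0\leq l\leq23,\quad 14\leq k\leq22~.
$$
Then $n\geq25\geq l+2$. Any integer $s$ with $0\leq s\leq4\lfloor n/2\rfloor$ can be written
as
$$
s\,=\,2r_1+r_2+r_3,\qquad 0\leq r_1,r_2,r_3\leq n/2~.
$$
Let $r_0\in\{0,1\}$ be such that $r_0+r_1+r_2+r_3$ is even. Over a curve of positive genus,
all branch data with even total ramification are realized by a connected cover \cite{EKS}.
So there is a cover $\varphi:B\to E$ of degree $n$ which has $r_0,r_1,r_2,r_3$ double
points over $0_+,0_-,\infty_+,\infty_-$ respectively, and no other ramification. We put
$h=e_1$ at $l$ simple points over $0_+$ and $h=e_3$ at all other simple points. We take
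$k_3\in\{\epsilon,\epsilon+2\}$ and $k_2\in\{0,1\}$ with $k_2\equiv k$ mod $2$, and we put
$k_1=k-k_2-k_3$. Again $h$ is admissible, $\Lambda$ has $l$ components and $K_X^2=K^2$.
This time
\begin{equation}\label{chi2}
\nu=32n-16s+2l+12(k-k_3),\qquad \chi(\OO_X)=28n-2s+\tfrac12(9k-l-3k_3)~.
\end{equation}
Thus $\chi(\OO_X)$ is $\chi_0-2s$ or $\chi_0-2s-3$, where
$\chi_0=28n+\frac12(9k-l-3\epsilon)$. Since $s$ takes all values from $0$ to $2n-2$, we
obtain every integer between $\chi_-=\chi_0-4n+3$ and $\chi_+=\chi_0-2$. The given $\chi$
lies in this interval, because
\begin{align*}
9\chi_--K^2\,&=\,\tfrac12(33k+5l-27\epsilon)+27\,<\,450\,\leq\,9\chi-K^2,\\
54\chi_+-7K^2\,&=\,75k+22l-81\epsilon-108\,\geq\,861\,>\,54\chi-7K^2~.
\end{align*}
The difference between Miyaoka's bound and $\nu$ is now
$\frac29(12k+l)\leq\frac29\cdot287<64$.
\end{proof}

\begin{cor}
On the set of all invariants of minimal surfaces of general type with $K^2\geq5\chi$ one
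has
$$
\mu(\chi,K^2)\,=\,\tfrac89(9\chi-K^2)-O(1)~.
$$
\end{cor}

\begin{proof}
The upper bound is \eqref{miyaoka}. There are only finitely many pairs with $\chi<800$. If
$K^2>9\chi-450$, then Miyaoka's bound is less than $400$. Theorem \ref{main} applies to all
other pairs.
\end{proof}

Taking $k=l=0$, we find the exact value of $\mu$ on a sublattice. This gives extremal
surfaces for every rational slope $K^2/\chi$ between $54/11$ and $9$.

\begin{cor}
If $\chi>0$ is divisible by $4$, $K^2$ is divisible by $432$ and
$\frac{54}{11}\chi\leq K^2\leq9\chi$, then $\mu(\chi,K^2)=\frac89(9\chi-K^2)$.
\end{cor}

\begin{proof}
Write $K^2=432N$, so $48N\leq\chi\leq88N$. We use the two constructions in the proof of
Theorem \ref{main} with $k=l=0$. For $m=1$ and $n=4N$, the map $h$ is admissible if $s$ is
even, and \eqref{chi1} gives all multiples of $4$ between $56N$ and $88N$. For $m=2$ and
$n=2N$, it is admissible for all $s$ with $0\leq s\leq4N$, and \eqref{chi2} gives all even
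numbers between $48N$ and $56N$. By Proposition \ref{defect} these surfaces attain
Miyaoka's bound.
\end{proof}

\begin{cor}
For every $d\geq19$ there is a minimal surface of general type which has the Chern numbers
of a smooth surface of degree $d$ in $\PP^3$ and which contains more than
$\frac49d(d-1)^2-19$ disjoint $(-2)$-curves.
\end{cor}

\begin{proof}
Here $\chi=\binom{d-1}3+1\geq817$ and $K^2=d(d-4)^2=6\chi-(2d^2-5d)$, so
$5\chi\leq K^2\leq6\chi$. Hence the last assertion of Theorem \ref{main} applies, and
$\frac89(9\chi-K^2)=\frac49d(d-1)^2$.
\end{proof}

\section{Surfaces on the Noether line}\label{noether}

On the Noether line $K^2=2\chi-6$, the bound \eqref{miyaoka} is
$\frac{56}9\chi+\frac{16}3$. We show that the correct leading coefficient is $6$. The reason
is the presence of a genus two fibration.

\begin{prop}\label{genus2}
Let $S$ be a minimal surface of general type with $p_g\geq3$ which has a genus two fibration
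over $\PP^1$. Then $S$ contains at most $\frac35(c_2(S)+4)+2$ disjoint $(-2)$-curves.
\end{prop}

\begin{proof}
Let $F$ be a fibre. As $p_g>2$, there is an effective divisor in $|K_S-F|$. A horizontal
$(-2)$-curve meets it negatively, so it is a component of it. Since $(K_S-F)\cdot F=2$,
there are at most two such curves. The numbers $e(F)+2$ add up to $c_2(S)+4$. So it suffices
to show that $5v\leq3(e(F)+2)$ if $F$ contains disjoint $(-2)$-curves
$\Gamma_1,\dots,\Gamma_v$.

Let $W=F-F_{\rm red}$, let $N=2-p_a(F_{\rm red})\leq2$, and let $\delta$ be the sum of the
Milnor numbers of the singular points of $F_{\rm red}$. Then
$$
2N\,=\,K_S\cdot W-W^2,\qquad e(F)+2\,=\,2N+\delta~.
$$
Put $c_i=\Gamma_i\cdot(F_{\rm red}-\Gamma_i)\geq1$, and number the curves so that $c_i=1$
exactly for $i\leq u$. A point at which $\Gamma_i$ meets the rest of $F_{\rm red}$ with
multiplicity $I$ has Milnor number at least $2I-1\geq I$. As the $\Gamma_i$ are disjoint,
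$$
\delta\,\geq\,\sum c_i\,\geq\,2v-u\,\geq\,u~.
$$

We claim that $u\leq3N$. For $i\leq u$ we have
$W\cdot\Gamma_i=-F_{\rm red}\cdot\Gamma_i=1$. If $K_S\cdot W\geq1$, Zariski's lemma gives
$$
0\,\geq\,\Big(W+\tfrac12\sum_{i\leq u}\Gamma_i\Big)^2\,=\,W^2+\tfrac12u,\qquad
\text{so}\quad u\,\leq\,4N-2K_S\cdot W\,\leq\,3N~.
$$
If $K_S\cdot W=0$, then $W$ is supported on the $(-2)$-curves in $F$. These form a disjoint
union of Dynkin configurations, each of which spans an even negative definite lattice. As
$W^2=-2N$, at most $N$ of the configurations contain a component of $W$. Each $\Gamma_i$
with $i\leq u$ is an end of one of these, and a Dynkin diagram has at most three ends. This
proves the claim.

It follows that $10v\leq5\delta+u+4u\leq6\delta+12N=6(e(F)+2)$.
\end{proof}

\begin{cor}
For $\chi\geq8$ we have $\mu(\chi,2\chi-6)\leq6\chi+8$. If moreover $\chi$ is odd, then
$\mu(\chi,2\chi-6)\geq6\chi+6$.
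\end{cor}

\begin{proof}
By Noether's inequality, a surface with these invariants has $p_g=\chi-1\geq7$ and
$K^2=2p_g-4$. Horikawa \cite{Ho} showed that its canonical map has degree two onto a smooth
rational normal scroll, whose ruling induces a genus two fibration. As $c_2=10\chi+6$,
Proposition \ref{genus2} gives the upper bound. For the lower bound, take the double cover
of $\PP^1\times\PP^1$ branched along six lines of one ruling and $\chi+1$ lines of the
other.
\end{proof}

We have not determined the asymptotic behaviour of $\mu$ for slopes $K^2/\chi$ strictly
between $2$ and $54/11$.

\section{An explicit example}

We take $m=n=1$, so $B$ is the curve $q^2=x^4-1$, and we put $h=e_1$ at the four simple
points and $h=0$ elsewhere. Then we can choose $a=x$ and $b=1$. The surface $X$ is the
canonical model of the affine surface in $\CC^5$ defined by
$$
q^2\,=\,x^4-1,\qquad u^2\,=\,xy(y^4-1),\qquad v^2\,=\,y(y^4-x^4)~.
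$$
It is fibred over $B$ in curves of genus seven. There are $16$ nodes over each of the four
points where $x=0$ or $x=\infty$, and $4$ nodes over each of the four points where $x^4=1$.
Theorem \ref{family} and Proposition \ref{defect} give
$$
K_X^2=108,\qquad\chi(\OO_X)=22,\qquad\nu=80=\tfrac89(9\cdot22-108)~.
$$

These numbers can be checked against the usual formulas for bidouble covers \cite{Ca}. The
surface $R$ is the blow up of $B\times\PP^1$ in four points. Let $L$ be the sum of the four
exceptional curves and let $Y$ be the pull-back of $B\times\{1\}$, so $K_R\equiv-2Y+L$. The
parts $D_i$ of the branch curve with label $e_i$ are
$$
D_1\equiv4Y+4F-L,\qquad D_2\equiv4Y+8F-3L,\qquad D_3\equiv2Y-L~.
$$
Hence $K_X^2=(6Y+12F-3L)^2=144-36=108$. The classes $N_i=\frac12(D-D_i)$ are
$$
N_1\equiv3Y+4F-2L,\qquad N_2\equiv3Y+2F-L,\qquad N_3\equiv4Y+6F-2L~,
$$
and since $\chi(\OO_R)=0$ we find
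$\chi(\OO_X)=\frac12\sum N_i\cdot(N_i+K_R)=4+4+14=22$.

The minimal resolution of $X$ has $c_2=156$, so its Chern slope $K^2/c_2$ is only $9/13$.
Moving the factor $x$ from the second equation to the third does not change the branch
curve, but it replaces $e_1$ by $e_2$ at the four simple points. The resulting surface has
$K^2=108$, $\chi=14$ and $16$ nodes, so it attains Miyaoka's bound as well.

\begin{thebibliography}{BHH87}

\bibitem[BHH87]{BHH} G.~Barthel, F.~Hirzebruch and T.~H\"ofer,
\emph{Geradenkonfigurationen und Algebraische Fl\"achen}, Vieweg, Braunschweig, 1987.

\bibitem[Cat84]{Ca} F.~Catanese, On the moduli spaces of surfaces of general type,
\emph{J. Differential Geom.} 19 (1984), 483--515.

\bibitem[C$^+$22]{C+} F.~Catanese et al., Varieties of nodal surfaces, coding theory and
discriminants of cubic hypersurfaces, arXiv:2206.05492.

\bibitem[Che91]{Ch} Z.~Chen, The existence of algebraic surfaces with preassigned Chern
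numbers, \emph{Math. Z.} 206 (1991), 241--254.

\bibitem[Chm92]{Chm} S.~V.~Chmutov, Examples of projective surfaces with many
singularities, \emph{J. Algebraic Geom.} 1 (1992), 191--196.

\bibitem[DM86]{DM} P.~Deligne and G.~D.~Mostow, Monodromy of hypergeometric functions and
non-lattice integral monodromy, \emph{Publ. Math. IH\'ES} 63 (1986), 5--89.

\bibitem[EKS84]{EKS} A.~L.~Edmonds, R.~S.~Kulkarni and R.~E.~Stong, Realizability of
branched coverings of surfaces, \emph{Trans. Amer. Math. Soc.} 282 (1984), 773--790.

\bibitem[Hir83]{Hi} F.~Hirzebruch, Arrangements of lines and algebraic surfaces, in
\emph{Arithmetic and Geometry, Vol.~II}, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

\bibitem[Hor76]{Ho} E.~Horikawa, Algebraic surfaces of general type with small $c_1^2$, I,
\emph{Ann. of Math.} 104 (1976), 357--387.

\bibitem[Keu09]{Ke} J.~Keum, Projective surfaces with many nodes, arXiv:0908.4372.

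\bibitem[LX26]{LX} X.~L\"u and W.-Y.~Xu, Orbifold Chern slopes of surfaces with negative
second Segre number and big cotangent bundle, arXiv:2611.26152.

\bibitem[Miy84]{Mi} Y.~Miyaoka, The maximal number of quotient singularities on surfaces
with given numerical invariants, \emph{Math. Ann.} 268 (1984), 159--171.

\bibitem[Per81]{Pe} U.~Persson, Chern invariants of surfaces of general type,
\emph{Compositio Math.} 43 (1981), 3--58.

\bibitem[Som84]{So} A.~J.~Sommese, On the density of ratios of Chern numbers of algebraic
surfaces, \emph{Math. Ann.} 268 (1984), 207--221.

\end{thebibliography}

\end{document}
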